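\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\title{Rational Dilation and Analytic Structure in Gleason Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if every contractive representation of a uniform algebra is similar to one with a normal boundary dilation, then every Gleason part of the algebra is a complex analytic space of bounded embedding dimension. The bound is two if no similarity is needed. Near a single character, dilation is equivalent to the existence of Taylor expansions in finitely many variables. It follows that on a nowhere dense compact plane set $X$, rational dilation holds up to similarity if and only if $\R(X)=C(X)$.
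\end{abstract}
\maketitle

\subsection{Definitions}

Throughout, $A$ is a uniform algebra, regarded as an algebra of functions on its character space, and matrices over $A$ carry the supremum norm. A \emph{representation} is a bounded unital homomorphism $\pi:A\to\B(H)$. It \emph{dilates} if it is the compression of a $*$-representation of the continuous functions on the Shilov boundary. By theorems of Arveson and Paulsen, $\pi$ dilates exactly when it is completely contractive, and is similar to a representation which dilates exactly when it is completely bounded (see \cite[Chs. 7, 9]{PaulsenBook}). We put
\[
\kappa(A)=\sup\{\|\pi\|_{\cb}:\ \pi\text{ is a contractive representation of }A\}.
\]
We say \emph{rational dilation holds} if $\kappa(A)=1$, and that it \emph{holds up to similarity} if $\kappa(A)<\infty$. Taking direct sums shows that the latter is the same as asking that each contractive representation be completely bounded.

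The \emph{Gleason metric} on the characters is the norm distance $\|\varphi-\psi\|$ in $A^*$. The \emph{Gleason parts} are the classes of the equivalence relation $\|\varphi-\psi\|<2$, and we always give them the metric topology. Our complex analytic spaces are reduced, and may have any number of components. Such a space has \emph{embedding dimension at most $d$} if it is locally an analytic subset of an open set in $\C^d$.

Given a character $\varphi$, we write $M$ for its kernel and $M_1$ for the closed unit ball of $M$. A representation is \emph{$r$-close to $\varphi$} if $\|\pi|_M\|\le r$. We let $\Pk_k$ be the set of scalar functions of the form
\[
a_0D_1a_1D_2\cdots D_ka_k,
\]
where the $D_j$ are finite diagonal matrices with entries in $M_1$, and the $a_j$ are constant contractive matrices, $a_0$ being a row and $a_k$ a column. Direct sums show that $\Pk_k$ is absolutely convex.

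For compact $X\subseteq\C$, with interior $X^\circ$, we let $\R(X)$ be the closure in $C(X)$ of the rational functions with poles off $X$, and $\mathcal{A}(X)$ the algebra of continuous functions holomorphic on $X^\circ$. The contractive representations of $\R(X)$ correspond to the operators having $X$ as a spectral set. We write $D(a,\ell)$ for an open disc and $\gamma$ for analytic capacity.

\subsection{Introduction}

In its general form, the rational dilation problem reads as follows.

\begin{problem}
For which uniform algebras does rational dilation hold, either exactly or up to similarity?
\end{problem}

It holds for the disc by Sz.-Nagy's theorem, and also for the bidisc \cite{Ando}, the annulus \cite{Agler}, the symmetrised bidisc \cite{AY} and, by recent work of Dritschel, Jury and McCullough \cite{DJM}, all logmodular algebras. It fails on triply connected domains with analytic boundary \cite{AHR,DM}, and Pickering \cite{Pickering} extended this to symmetric domains of higher connectivity. These failures disappear after a similarity, since Douglas and Paulsen \cite{DP} proved that $\kappa(A)<\infty$ for hypo-Dirichlet algebras. In several variables, Parrott's example \cite{Parrott} has been developed into counterexamples on all norm balls of dimension at least three (\cite{Paulsen92}, \cite[Ch. 3]{Pisier}), on the tetrablock \cite{MR} and on the higher symmetrised polydiscs \cite{PT}.

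Each of these counterexamples is built from the complex structure of a given domain. A general uniform algebra need not have any such structure, even when it has large Gleason parts, as the Swiss cheeses show. Our main result is that the dilation property itself produces one.

\begin{thm}\label{thm:global}
Let $A$ be a uniform algebra with $\kappa=\kappa(A)<\infty$. Then every Gleason part is a complex analytic space, of embedding dimension at most $4\kappa^2-2$, on which the functions in $A$ are holomorphic. In particular, if rational dilation holds, every part is locally a point, a plane curve, or an open subset of $\C^2$.
\end{thm}

The bound is attained for $\kappa=1$, and has the right order as $\kappa\to\infty$ (Remark \ref{rem:sharp}). The classical embedding theorems of Wermer, Hoffman and Gamelin (see \cite[Ch. VI]{Gamelin}) give one-dimensional structure for Dirichlet, logmodular and hypo-Dirichlet algebras, all of which satisfy our hypothesis. Those theorems rest on having few representing measures, whereas we assume nothing about representing measures.

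Behind Theorem \ref{thm:global} is a complete solution of the local problem.

\begin{thm}\label{thm:local}
For a character $\varphi$ of a uniform algebra, the following are equivalent:
\begin{enumerate}
\item for some $r>0$, every representation $r$-close to $\varphi$ dilates;
\item for some $r>0$, every representation $r$-close to $\varphi$ is completely bounded;
\item there are $z_1,\dots,z_d\in M_1$ and $K\ge1$ such that each $f\in M_1$ is a uniform limit of finite sums
\begin{equation}\label{eq:sum}
\sum_{i=1}^d b_iz_i+\sum_{k\ge2}K^kp_k,\qquad \sum_i|b_i|\le K,\quad p_k\in\Pk_k;
\end{equation}
\item there are $z_1,\dots,z_d\in M_1$, $t\in(0,1)$ and functionals $c_\beta\in M^*$, indexed by the non-zero multi-indices and with $\|c_\beta\|\le t^{-|\beta|}$, such that
\begin{equation}\label{eq:taylor}
\pi(f)=\sum_{\beta\ne0}c_\beta(f)\,\pi(z_1)^{\beta_1}\cdots\pi(z_d)^{\beta_d}
\end{equation}
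for all $f\in M$ and all representations $\pi$ which are $t/2$-close to $\varphi$.
\end{enumerate}
\end{thm}

The closest earlier results are those of Gleason \cite{Gleason} and Browder \cite{Browder71}, who found analytic structure when $M$ is finitely generated, and when $M^2$ has finite codimension, respectively. Condition (3) is a Hilbert space weakening of Browder's hypothesis. For plane sets we obtain the following.

\begin{thm}\label{thm:plane}
Let $X\subseteq\C$ be compact, with $\kappa=\kappa(\R(X))<\infty$. Then:
\begin{enumerate}
\item every point of $\partial X$ is a peak point for $\R(X)$;
\item there is an $N$, depending only on $\kappa$, such that each set $D(a,\ell)\setminus X^\circ$ is covered by at most $N$ discs of radius $N\gamma(D(a,N\ell)\setminus X)$;
\item $\R(X)=\mathcal{A}(X)$.
\end{enumerate}
If $X$ is nowhere dense, rational dilation holds up to similarity if and only if $\R(X)=C(X)$.
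\end{thm}

So the Douglas--Paulsen theorem fails on every compact plane set on which rational approximation fails. We do not prove a global converse to Theorem \ref{thm:global}. Nor do our methods detect the obstruction found in \cite{DM,Pickering}, since finitely connected domains with analytic boundary satisfy the conditions of Theorem \ref{thm:local} at every point.

\begin{proof}[Proof Outline]
Parrott's construction needs bounded point derivations, and there may be none. We work instead with linear maps on $M$ which are merely small on products. We show that such a map is a corner of a genuine representation close to $\varphi$, so the dilation hypothesis controls its completely bounded norm. Anticommuting matrices then show that the scalar functionals which are small on products have only boundedly many independent directions. By duality this is condition (3). Substituting (3) into itself gives convergent power series, and these cut out the analytic variety. All constants depend only on $\kappa$, which is what gives the geometric estimate in the plane.
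\end{proof}

\section{Realisations}

In this section and the next, $\varphi$ is fixed. We use Meyer's theorem \cite[Thm. 2.1.13]{BL}, which in our setting says that a representation is contractive, or completely contractive, as soon as its restriction to $M$ is.

\begin{defn}
Let $0<r\le1\le\kappa$. We say $\varphi$ has \emph{property $(r,\kappa)$} if $\|\pi|_M\|_{\cb}\le\kappa r$ for every representation $\pi$ which is $r$-close to $\varphi$.
\end{defn}

If $\kappa(A)<\infty$, Meyer's theorem shows that every character has property $(1,\kappa(A))$. Since direct sums preserve $r$-closeness, condition (2) of Theorem \ref{thm:local} implies property $(r,\kappa)$ for some $r$ and $\kappa$.

\subsection{Factorisation Norms}

For a bounded linear map $\delta:M\to\B(H)$ and $k\ge1$, let $\Gamma_k(\delta)\in[0,\infty]$ be the infimum of $\|T_1\|\cdots\|T_k\|$ over all factorisations
\[
\delta(f_1\cdots f_k)=T_1(f_1)\cdots T_k(f_k),\qquad f_1,\dots,f_k\in M.
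\]
Here the $T_j:M\to\B(H_j,H_{j-1})$ are bounded linear maps, the $H_j$ are Hilbert spaces, and $H_0=H_k=H$. In particular $\Gamma_1(\delta)=\|\delta\|$.

\begin{lem}\label{lem:Gamma}
For $\lambda,\lambda_1,\dots,\lambda_n\in M^*$ and $B_1,\dots,B_n\in\B(H)$,
\[
\Gamma_k\Big(\sum_j\lambda_j(\cdot)B_j\Big)\le\sum_j\|B_j\|\,\Gamma_k(\lambda_j),
\qquad
\Gamma_k(\lambda)\le\sup_{p\in\Pk_k}|\lambda(p)|.
\]
\end{lem}

\begin{proof}
For the first inequality we may rescale so that $\|B_j\|=1$. Suppose $\lambda_j(f_1\cdots f_k)=\omega_jT_{j,1}(f_1)\cdots T_{j,k}(f_k)$, with $\omega_j>0$ and contractive maps $T_{j,i}$. Take $T_i=\bigoplus_jT_{j,i}\otimes I_H$, multiply $T_1$ on the left by the row $(\sqrt{\omega_j}B_j)_j$, and multiply $T_k$ on the right by the column $(\sqrt{\omega_j}I)_j$. This is a factorisation with product of norms at most $\sum\omega_j$.

For the second, give $M$ its maximal operator space structure. A matrix of norm less than one in this structure has the form $aDa'$, with $a,a'$ constant contractions and $D$ diagonal with entries in $M_1$ \cite[Ch. 14]{PaulsenBook}. Multiplication therefore maps the open unit ball of the algebraic $k$-fold tensor power of $M$, with the Haagerup norm, into $\Pk_k$. The Christensen--Sinclair--Paulsen--Smith theorem \cite[Ch. 17]{PaulsenBook} says that a functional of norm at most one on a Haagerup tensor product is a product $T_1(f_1)\cdots T_k(f_k)$ of complete contractions. Applying it to $f_1\otimes\cdots\otimes f_k\mapsto\lambda(f_1\cdots f_k)$ gives the result.
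\end{proof}

\subsection{The Construction}

The next step is modelled on the minimal realisation of a formal power series in systems theory.

\begin{prop}\label{prop:realise}
If $\sum_{k\ge1}r^{-k}\Gamma_k(\delta)<\omega$, then there are a representation $\pi$, $r$-close to $\varphi$, and operators $V,W$ with $\|V\|\|W\|\le\omega$, such that $\delta(f)=W\pi(f)V$ for all $f\in M$.
\end{prop}

\begin{proof}
Choose $\omega_k>r^{-k}\Gamma_k(\delta)$ with $\sum\omega_k\le\omega$, and factorisations
\[
\delta(f_1\cdots f_k)=\omega_kT_{k,1}(f_1)\cdots T_{k,k}(f_k),
\]
where $T_{k,j}:M\to\B(H_{k,j},H_{k,j-1})$ has norm at most $r$. Let $L=\bigoplus_{k\ge1}\bigoplus_{j=0}^kH_{k,j}$. Define $\tau(f)\in\B(L)$ to be $T_{k,j}(f)$ on $H_{k,j}$ for $j\ge1$, and zero on $H_{k,0}$. Then $\tau$ is linear and $\|\tau\|\le r$. Let $V_0h$ have component $\sqrt{\omega_k}\,h$ in each $H_{k,k}$ and no other components, and let $W_0x=\sum_k\sqrt{\omega_k}\,x_{k,0}$. Both operators have norm at most $\sqrt\omega$.

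For a word $w=(f_1,\dots,f_m)$ in $M$, write $\tau(w)=\tau(f_1)\cdots\tau(f_m)$, the empty word giving $I$. If $m\ge1$, only the block $k=m$ contributes to $W_0\tau(w)V_0$, so
\begin{equation}\label{eq:words}
W_0\tau(w)V_0=\delta(f_1\cdots f_m).
\end{equation}
Let $L_1$ be the closed span of all vectors $\tau(w)V_0h$, and let
\[
L_2=\{x\in L_1:\ W_0\tau(w)x=0\text{ for every word }w\}.
\]
Both subspaces are invariant under each $\tau(f)$. By \eqref{eq:words},
\[
W_0\tau(w)\big[\tau(fg)-\tau(f)\tau(g)\big]\tau(w')V_0=0
\]
for all words $w,w'$, so $\tau(fg)-\tau(f)\tau(g)$ maps $L_1$ into $L_2$. Hence $\tau$ induces a homomorphism $\pi:M\to\B(L_1/L_2)$ of norm at most $r$, which we extend to $A$ by $\pi(1)=I$. The operators $V,W$ induced by $V_0,W_0$ are as required.
\end{proof}

\begin{cor}\label{cor:key}
Suppose $\varphi$ has property $(r,\kappa)$, and put $q(\delta)=\sum_{k\ge2}r^{1-k}\Gamma_k(\delta)$. Then every bounded linear map $\delta:M\to\B(H)$ satisfies
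\[
\|\delta\|_{\cb}\le\kappa\big(\|\delta\|+q(\delta)\big).
\]
\end{cor}

\begin{proof}
Proposition \ref{prop:realise} gives $\|\delta\|_{\cb}\le\kappa r\omega$ whenever $r\omega>\|\delta\|+q(\delta)$.
\end{proof}

\section{Finite Generation}

\subsection{Anticommuting Matrices}

The following lemma is a version of the estimate used by Paulsen and Pisier to separate minimal from maximal operator spaces (see \cite{Paulsen92}, \cite[Ch. 14]{PaulsenBook}, \cite[Ch. 3]{Pisier}). We need it for quotients of $M$, so we give the proof.

\begin{lem}\label{lem:CAR}
If $\lambda_1,\dots,\lambda_n\in M^*$ are linearly independent, there are matrices $B_1,\dots,B_n$ such that $\delta=\sum_j\lambda_j(\cdot)B_j$ satisfies $\|\delta\|\le1$ and $\|\delta\|_{\cb}\ge\frac12\sqrt{n+2}$.
\end{lem}

\begin{proof}
We use the complex form of John's theorem \cite[\S15]{TJ}. After an invertible linear change of coordinates, the closed unit ball of any norm on $\C^n$ lies in the Euclidean ball and contains finitely many Euclidean unit vectors $v_j$ with $\sum\theta_jv_jv_j^*=I$, for some $\theta_j>0$. Taking traces gives $\sum\theta_j=n$.

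Apply this to the closure of the image of $M_1$ under $(\lambda_1,\dots,\lambda_n)$. We get a contraction $u:M\to\C^n$ whose coordinates are combinations of the $\lambda_j$ and, for any $\sigma\in(0,1)$, functions $f_j\in M_1$ with $u(f_j)=\sigma v_j$.

Let $C(v)$ be exterior multiplication by $v$ on the exterior algebra $\Lambda\C^n$. Then $\|C(v)\|=|v|$, and the matrices $C_i=C(e_i)$ are real. Put $\delta=C\circ u$, so that $\|\delta\|\le1$, and put
\[
F=\sum_j\theta_jC(\bar v_j)f_j.
\]
For any character $x$ and unit vector $y$,
\[
\Big|\sum_j\theta_jf_j(x)\langle\bar v_j,y\rangle\Big|^2\le\sum_j\theta_j\cdot\sum_j\theta_j|\langle\bar v_j,y\rangle|^2=n,
\]
so $\|F\|\le\sqrt n$. Applying $\delta$ to the entries of $F$ gives
\[
\sigma\sum_j\theta_jC(\bar v_j)\otimes C(v_j)=\sigma\sum_{i=1}^nC_i\otimes C_i.
\]
The last sum acts on Hilbert--Schmidt operators as $S\mapsto\sum C_iSC_i^*$. It takes the projection onto $\Lambda^m\C^n$ to $m+1$ times the projection onto $\Lambda^{m+1}\C^n$. Its squared norm is thus at least
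\[
(m+1)^2\binom{n}{m+1}\Big/\binom nm=(m+1)(n-m),
\]
which is at least $n(n+2)/4$ for $m=\lfloor n/2\rfloor$. Now let $\sigma\to1$.
\end{proof}

\subsection{Choosing Coordinates}

\begin{prop}\label{prop:gen}
If $\varphi$ has property $(r,\kappa)$, then condition (3) of Theorem \ref{thm:local} holds with $d=\lfloor4\kappa^2-2\rfloor$, and with $K$ depending only on $r$ and $\kappa$.
\end{prop}

\begin{proof}
Let $n=d+1$, so that $\frac12\sqrt{n+2}>\kappa$, and let $Q=2^{n+1}n!$. Choose $\eta\in(0,1/Q)$, depending only on $\kappa$, with
\begin{equation}\label{eq:eta}
\kappa(1+nQ\eta)<\tfrac12\sqrt{n+2}.
\end{equation}
We claim that there are $z_1,\dots,z_d\in M_1$, some of which may be zero, such that
\begin{equation}\label{eq:dual}
\eta\|\lambda\|\le\max_i|\lambda(z_i)|+q(\lambda)\qquad\text{for all }\lambda\in M^*.
\end{equation}

If not, we can choose in turn $\lambda_1,z_1,\dots,\lambda_n,z_n$, with $\|\lambda_j\|=1$ and $z_j\in M_1$, so that
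\[
q(\lambda_j)<\eta,\qquad|\lambda_j(z_i)|<\eta\quad(i<j),\qquad|\lambda_j(z_j)|\ge\tfrac12.
\]
The matrix $S=(\lambda_j(z_i))$ has entries of modulus at most one. In the expansion of its determinant, each term other than the diagonal one contains an entry with $i<j$. Thus $|\det S|\ge2^{-n}-n!\,\eta\ge2^{-n-1}$. So the $\lambda_j$ are independent, and the entries of $S^{-1}$ have modulus at most $Q/n$.

Take $\delta=\sum\lambda_j(\cdot)B_j$ from Lemma \ref{lem:CAR}. Solving the equations $\delta(z_i)=\sum_j\lambda_j(z_i)B_j$ gives $\|B_j\|\le Q$. Hence $q(\delta)\le nQ\eta$ by Lemma \ref{lem:Gamma}, and Corollary \ref{cor:key} contradicts \eqref{eq:eta}. This proves the claim.

Now let $\mathcal S$ be the set of finite sums $\sum b_iz_i+\sum_{k\ge2}r^{1-k}p_k$, with $\sum|b_i|\le1$ and $p_k\in\Pk_k$. This set is absolutely convex. By Lemma \ref{lem:Gamma} and \eqref{eq:dual},
\[
\sup_{\mathcal S}|\lambda|=\max_i|\lambda(z_i)|+\sum_{k\ge2}r^{1-k}\sup_{\Pk_k}|\lambda|\ge\eta\|\lambda\|
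\]
for every $\lambda\in M^*$. The Hahn--Banach theorem shows that the closure of $\mathcal S$ contains $\eta M_1$, so we may take $K=1/(\eta r)$.
\end{proof}

\section{Analytic Structure}

\subsection{Power Series}

\begin{prop}\label{prop:series}
Condition (3) of Theorem \ref{thm:local} implies condition (4), with the same $z_1,\dots,z_d$ and with $t=1/(32K^3)$.
\end{prop}

\begin{proof}
Put $s=1/(16K^2)$, so that $Kt=s/2$. For a polynomial $P$ in $w_1,\dots,w_d$, let $|P|$ be the supremum of $\|P(T_1,\dots,T_d)\|$ over commuting operators of norm at most $t$. Below, $\pi$ ranges over the representations $t/2$-close to $\varphi$, and $\pi(z)=(\pi(z_1),\dots,\pi(z_d))$.

We show by induction on $m$ that for each $f\in M_1$ there is a polynomial $P_{f,m}$ without constant term such that
\begin{equation}\label{eq:ind}
|P_{f,m}|\le s,\qquad\|\pi(f)-P_{f,m}(\pi(z))\|\le2^{-m}s\quad\text{for all }\pi.
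\end{equation}
Since $\|\pi(f)\|\le s$, we can take $P_{f,0}=0$. Assume \eqref{eq:ind} for $m$, and choose a sum \eqref{eq:sum} within $2^{-m-2}$ of $f$. Form $P_{f,m+1}$ from it by replacing $\sum b_iz_i$ with $\sum b_iw_i$, and each diagonal entry $g$ in each $p_k$ with $P_{g,m}$. As $Ks\le1/16$,
\[
|P_{f,m+1}|\le Kt+\sum_{k\ge2}(Ks)^k\le\frac s2+2K^2s^2\le s.
\]
To estimate the error, we change the diagonal factors one at a time. Each has norm at most $s$ both before and after the change, so
\[
\|\pi(f)-P_{f,m+1}(\pi(z))\|\le2^{-m-2}s+2^{-m}s\sum_{k\ge2}kK^ks^{k-1}.
\]
The last sum is at most $3K^2s<1/4$, which completes the induction.

It remains to make the expansion linear in $f$. Let $\mathcal H$ be the Hilbert space of series $h=\sum_{\beta\ne0}h_\beta w^\beta$, with $\|h\|^2=\sum|h_\beta|^2t^{2|\beta|}$. This is the $L^2$ norm on the torus of radius $t$, so $\|P_{f,m}\|\le s$. For each $\pi$, the map $h\mapsto h(\pi(z))$ is bounded on $\mathcal H$, by the Cauchy--Schwarz inequality. Any weak limit point $h$ of $(P_{f,m})_m$ therefore satisfies $\|h\|\le s$ and
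\[
h(\pi(z))=\pi(f)\quad\text{for all }\pi.
\]
By scaling, these equations have a solution for every $f\in M$. The solutions form a coset of a closed subspace which does not depend on $f$. The solution $\tilde f$ orthogonal to that subspace is linear in $f$, and $\|\tilde f\|\le s\|f\|$. We take the $c_\beta(f)$ to be its coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Clearly (1) implies (2). Propositions \ref{prop:gen} and \ref{prop:series} show that (2) implies (3) and that (3) implies (4). Assume (4), and let $\pi$ be $r$-close to $\varphi$, with $r\le t/2$. Each term of \eqref{eq:taylor} is a functional times a fixed operator, so its completely bounded norm equals its norm. Thus
\[
\|\pi|_M\|_{\cb}\le\sum_{\beta\ne0}(r/t)^{|\beta|}=(1-r/t)^{-d}-1.
\]
For small $r$ this is at most one, and then $\pi$ is completely contractive by Meyer's theorem.
\end{proof}

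\subsection{Gleason Parts}

We pass from power series to a variety by Gleason's method \cite{Gleason}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Every character $\varphi$ has property $(1,\kappa)$. It therefore satisfies condition (4), with $d=\lfloor4\kappa^2-2\rfloor$ and with $t$ depending only on $\kappa$. Let $\Delta\subseteq\C^d$ be the open polydisc of radius $t/2$. For $w\in\Delta$, define $\psi_w\in A^*$ by
\[
\psi_w(f)=\varphi(f)+\sum_{\beta\ne0}c_\beta(f-\varphi(f))\,w^\beta.
\]
The map $w\mapsto\psi_w$ is holomorphic, and has a Lipschitz constant $L$ depending only on $d$ and $t$. The set $\Omega=\{w\in\Delta:\|\psi_w-\varphi\|<t/2\}$ is open. Let $Z$ be the set of $w\in\Omega$ such that
\[
\psi_w(fg)=\psi_w(f)\psi_w(g)\quad(f,g\in A),\qquad\psi_w(z_i)=w_i\quad(1\le i\le d).
\]
As the common zero set of a family of holomorphic functions, $Z$ is an analytic subset of $\Omega$.

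Let $U$ be the set of characters $\psi$ with $\|\psi-\varphi\|<t/2$, and put $z(\psi)=(\psi(z_1),\dots,\psi(z_d))$. Applying \eqref{eq:taylor} to the one-dimensional representation $\psi\in U$ gives $\psi=\psi_{z(\psi)}$, so $z(\psi)\in Z$. Conversely, if $w\in Z$ then $\psi_w\in U$ and $z(\psi_w)=w$. Thus $z:U\to Z$ is a bijection, and
\begin{equation}\label{eq:bilip}
|z(\psi)-z(\psi')|_\infty\le\|\psi-\psi'\|\le L\,|z(\psi)-z(\psi')|_\infty.
\end{equation}
In this chart, each $f\in A$ is the restriction of the holomorphic function $w\mapsto\psi_w(f)$. The coordinates of any other chart belong to $A$, so the changes of coordinates are holomorphic too.
\end{proof}

Since $Z$ lies in the unit polydisc, \eqref{eq:bilip} also gives the following.

\begin{cor}\label{cor:pack}
Let $\kappa=\kappa(A)<\infty$, and let $t$ be as above. For each $\sigma>0$, the number of characters at mutual distances at least $\sigma$ in an open Gleason ball of radius $t/2$ is bounded in terms of $\kappa$ and $\sigma$.
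\end{cor}

\begin{rem}\label{rem:sharp}
The bidisc algebra has $\kappa=1$ and a two-dimensional part. For large $\kappa$, let $A$ be the closure of the polynomials on the union of the $d$ closed coordinate discs in $\C^d$, which has embedding dimension $d$ at the origin. Given a contractive representation, let $T_i$ be the image of the coordinate $z_i$. All sums $\sum\pm T_i$ are contractions, so averaging gives $\sum T_i^*T_i\le I$ and $\sum T_iT_i^*\le I$. A matrix function $F$ of norm one can be written as
\[
F=F(0)+\sum_iF_iz_i+\sum_iz_iG_i(z_i)z_i,
\]
where the $F_i$ are constant contractions and the $G_i$ are matrices over the disc algebra of norm at most $3$. By Sz.-Nagy's theorem, the three terms have images of norm at most $1$, $\sqrt d$ and $3$. Hence $\kappa(A)\le\sqrt d+4$, and the order $\kappa^2$ cannot be improved.
\end{rem}

\section{Plane Sets}

We now take $A=\R(X)$, whose characters are the points of $X$. We write $\|x-y\|$ for the Gleason distance, $|x-y|$ for the Euclidean distance, and $\zeta$ for the coordinate function.

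\subsection{The Local Problem}

\begin{prop}\label{prop:point}
The conditions of Theorem \ref{thm:local} hold at $x\in X$ if and only if $x$ is an interior point or a peak point.
\end{prop}

\begin{proof}
If $x\in X^\circ$, each $f\in M_1$ equals $f'(x)(\zeta-x)+(\zeta-x)g$, where $g\in M$, and $|f'(x)|$ and $\|g\|$ are bounded independently of $f$. If $p$ peaks at $x$, each $f\in M_1$ is the limit of $f(1-p^n)\in2\Pk_2$. In both cases (3) holds.

Conversely, suppose (4) holds and $x$ is not a peak point. By Browder's theorem \cite{Browder67}, a non-peak point is not isolated in the Gleason metric. The chart in the proof of Theorem \ref{thm:global} uses only (4), and shows that $0$ is not isolated in the analytic set $Z$. So there is a non-constant holomorphic map $h$ from the unit disc into $Z$ with $h(0)=0$. The function $\xi\mapsto\psi_{h(\xi)}(\zeta)$ is holomorphic, takes values in $X$, and sends $0$ to $x$. It is non-constant because $\zeta$ separates the characters. By the open mapping theorem, $x\in X^\circ$.
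\end{proof}

\subsection{Analytic Capacity}

We need two standard tools. The first is Vitushkin's localisation operator \cite[II.1]{Gamelin}, in the following form. There is an absolute constant $c\ge1$ such that, for any rational $f$ of norm at most one in $\R(X)$ and any disc $D(b,\rho)$, we can write
\[
f=h+e\quad\text{on }X\cap D(b,\rho/2).
\]
Here $h$ is continuous on the sphere, vanishes at infinity, and is holomorphic off a compact subset of $D(b,\rho)\setminus X$. The function $e$ is holomorphic on $D(b,\rho/2)$, and both are bounded by $c$. Runge's theorem gives $h\in\R(X)$, and the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
|h(y)|\le\frac{c\rho}{|y-b|},\qquad|e(y)-e(b)|\le\frac{4c|y-b|}{\rho}.
\end{equation}
We call this \emph{localising $f$ to $D(b,\rho)$}. The second tool is a potential estimate of the kind used in \cite{Browder67}.

\begin{lem}\label{lem:cap}
Let $G\subseteq\C$ be bounded and open, with complement $Y$ in the sphere. Every disc of radius $s>2\gamma(G)$ contains a point $y\in Y$ such that
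\[
|h(y)|\le\frac{4\gamma(G)}s\,\sup_Y|h|
\]
for all $h$ holomorphic near $Y$ and vanishing at infinity.
\end{lem}

\begin{proof}
By the definition of capacity, $|h'(\infty)|\le\gamma(G)\sup_Y|h|$. So there is a measure $\mu$ on $Y\setminus\{\infty\}$, of norm at most $\gamma(G)$, with $h'(\infty)=\int h\,d\mu$ for all such $h$. The mean of $u(y)=\int|\zeta-y|^{-1}d|\mu|(\zeta)$ over a disc of radius $s$ is at most $2\gamma(G)/s$. Choose $y$ in the disc with $u(y)\le2\gamma(G)/s<1$. If $y$ were in $G$, the function $1/(\zeta-y)$ would give $u(y)\ge1$. So $y\in Y$, and integrating $(h-h(y))/(\zeta-y)$ against $\mu$ gives $|h(y)|\le2u(y)\sup_Y|h|$.
\end{proof}

\subsection{The Counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Part (1) follows from Proposition \ref{prop:point}. If $X$ is nowhere dense, it says that all points are peak points, so $\R(X)=C(X)$ by Bishop's criterion \cite[II.11]{Gamelin}. Conversely, contractive representations of $C(X)$ are $*$-representations. This proves the last assertion of the theorem.

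For (2), take $t$ from Corollary \ref{cor:pack}, and put $\sigma=t/8$ and $\epsilon=\sigma/(144c^2)$. Given $D(a,\ell)$, let
\[
G=D(a,\ell/\epsilon)\setminus X,\qquad s=\gamma(G)/\epsilon.
\]
If $G$ is empty there is nothing to cover, and if $s>\ell$ one disc of radius $s$ suffices. So assume $0<s\le\ell$. Let $x_1,\dots,x_m\in D(a,\ell)\setminus X^\circ$, with $m\ge2$, have mutual Euclidean distances at least $s/\epsilon^2$. It is enough to bound $m$ in terms of $\kappa$, because the discs of radius $s/\epsilon^2=\gamma(G)/\epsilon^3$ about a maximal such family cover the set.

Choose $y_j\in D(x_j,s)$ by Lemma \ref{lem:cap}. These points lie in $D(a,2\ell)\setminus G$, so belong to $X$. If we localise a rational function of norm at most one to $D(a,\ell/\epsilon)$, we get $|h(y_j)|\le4c\epsilon$ from the lemma and $|e(y_j)-e(a)|\le8c\epsilon$ from \eqref{eq:schwarz}. Hence
\begin{equation}\label{eq:close}
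\|y_i-y_j\|\le24c\epsilon.
\end{equation}
The $y_j$ are thus distinct points of one part. They are not peak points, so by (1) they are interior.

Follow the segment from $y_j$ to $x_j$ until it first meets $\partial X$. The point reached is a peak point, at Gleason distance $2$ from $y_j$. Gleason distance from $y_j$ is continuous on $X^\circ$ and lower semicontinuous on $X$. So there is a point $w_j\in X$ on the segment with $\|w_j-y_j\|=\sigma$. By \eqref{eq:close}, all the $w_j$ are within $2\sigma<t/2$ of $y_1$.

We now separate them. Fix $i\ne j$, and choose a rational $f$ of norm at most one with $|f(w_j)-f(y_j)|\ge\sigma/2$. Localise it to $D(x_j,s/\epsilon)$. By \eqref{eq:schwarz},
\[
|e(w_j)-e(y_j)|\le8c\epsilon,\qquad|h(y_i)|\le2c\epsilon,\qquad|h(w_i)|\le2c\epsilon,
\]
while \eqref{eq:close} gives $|h(y_j)-h(y_i)|\le24c^2\epsilon$. Therefore
\[
c\,\|w_j-w_i\|\ge|h(w_j)-h(w_i)|\ge\frac\sigma2-36c^2\epsilon=\frac\sigma4.
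\]
Corollary \ref{cor:pack} now bounds $m$, which proves (2).

For (3), let $\alpha$ denote continuous analytic capacity. Vitushkin's theorem \cite[VIII.8.2]{Gamelin} says that $\R(X)=\mathcal A(X)$ if there are constants $C$ and $N\ge1$ with
\[
\alpha(D(a,\ell)\setminus X^\circ)\le C\,\alpha(D(a,N\ell)\setminus X)
\]
for every disc. We have $\alpha\le\gamma$, with equality on open sets, and the capacity of a finite union of discs is at most the sum of their radii. So (2) gives this inequality with $C=N^2$.
\end{proof}

Whenever one of the three conclusions fails, there is thus an operator with $X$ as a spectral set which is not similar to any operator with a normal $\partial X$-dilation. Part (2) applies to the infinitely connected relatives of the symmetric domains in \cite{Pickering}. For instance, for each $n\ge2$ remove from the closed unit disc the $n$ open discs with centres $2^{-n}+j8^{-n}$, $1\le j\le n$, and radius $8^{-n}/n^2$. The $n$-th row has spacing $8^{-n}$ and capacity at most $8^{-n}/n$. For any fixed $N$, condition (2) therefore fails on $D(2^{-n},2n8^{-n})$ once $n$ is large.

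\end{document}
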